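\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\title[Collapse of Ravenel's May spectral sequence]{Ravenel's May spectral sequence collapses at primes $p\geq 2n-1$, and this bound is sharp.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\DeclareMathOperator{\Cotor}{Cotor}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Sym}{Sym}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{theorem}[prop]{Theorem}
\newtheorem{corollary}[prop]{Corollary}
\newtheorem{lemma}[prop]{Lemma}
\newtheorem*{intromain}{Theorem \ref{main thm}}
\newtheorem*{introring}{Theorem \ref{ring thm}}
\theoremstyle{definition}
\newtheorem{question}[prop]{Question}
\newtheorem{observation}[prop]{Observation}

\begin{document}
\begin{abstract}
The height $n$ Ravenel-May spectral sequence converges to the cohomology of the Morava stabilizer algebra. For $p>n+1$ its input is the cohomology of an $n^2$-dimensional Lie algebra. Salch proved that it collapses once $p$ exceeds an unspecified function of $n$, and asked exactly when it collapses. We prove that, for $p>n+1$, it collapses if and only if $p\geq 2n-1$. The first nonzero differential in this range occurs at $n=5$, $p=7$, and we write it down. The same criterion holds for $p\leq n+1$, except possibly when $(n,p)$ is $(1,2)$, $(2,3)$ or $(4,5)$. If $p>n+1$ and $p\geq 3n-2$, the input and the output are isomorphic as rings.
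\end{abstract}
\maketitle

\section{Introduction.}

Fix a prime $p$ and a positive integer $n$, and let $S(n,p)$ be the height $n$ Morava stabilizer algebra. Its cohomology $H^*(S(n,p))=\Cotor^*_{S(n,p)}(\F_p,\F_p)$ is the mod $p$ cohomology of the strict Morava stabilizer group scheme. Calculations of the chromatic spectral sequence, and of $K(n)$-local homotopy groups, start from this ring. In 1977, Ravenel \cite{Rav77} filtered $S(n,p)$ and obtained a spectral sequence
\begin{equation}\label{rmss}
E_1=H^*(E_0S(n,p))\Rightarrow H^*(S(n,p)).
\end{equation}
As in \cite{Salch}, we call it the {\em Ravenel-May spectral sequence}, or RMSS. When $p>n+1$, its $E_1$-page is the cohomology of an $n^2$-dimensional nilpotent Lie algebra $L(n,n)$, so it is the cohomology of an explicit finite complex. Salch \cite[Question 1.1]{Salch} raised the following problem.

\begin{question}\label{main q}
For which pairs $(n,p)$ does every differential in \eqref{rmss} vanish?
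\end{question}

Here is what was known.
\begin{itemize}
\item Ravenel asserted in \cite{Rav77} that the RMSS collapses for all $p>n+1$. Salch calls this the {\em optimistic answer}. Ravenel withdrew the argument in \cite[section 6.3]{Rav86}, and suggested there that a differential occurs at $n=9$, $p=11$. Direct calculation confirms the optimistic answer for $n\leq 3$ \cite{Rav86}, \cite{Yam}.
\item Salch \cite{Salch} proved that for each $n$ there is an integer $N_n$ such that the RMSS collapses for $p>N_n$. He also showed that $H^*(S(n,p))\cong H^*(L(n,n))$ as rings for large $p$. His method gives no bound on $N_n$.
\item The part of $H^*(S(n,p))$ in internal degree zero was computed by Kang and Salch \cite{KS} for large $p$, and by Dotto and Le Hung \cite{DL} for all $p>n+1$. These results concern a subring of dimension $2^n$, and not the other internal degrees.
\item For $p>n+1$ the strict Morava stabilizer group is saturable in Lazard's sense. Garaialde Oca\~na, Gonz\'alez-S\'anchez and Guerrero-S\'anchez \cite{GGG} conjectured that every saturable group has the same mod $p$ cohomology as its Lie algebra. This would imply the optimistic answer. Ardakov has announced sufficient conditions for such an isomorphism (see \cite{Ard} and the introduction of \cite{DL}). We have not seen his precise hypotheses, and they may cover some of the primes at which we prove collapse.
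\end{itemize}

Our main results are as follows.

\begin{intromain}
Suppose that $(n,p)$ is not one of $(1,2)$, $(2,3)$, $(4,5)$. Then the RMSS collapses at $E_1$ if and only if $p\geq 2n-1$.
\end{intromain}

\begin{introring}
If $p>n+1$ and $p\geq 3n-2$, then $H^*(S(n,p))$ and $H^*(L(n,n))$ are isomorphic as rings, by an isomorphism preserving the cohomological and internal degrees.
\end{introring}

The three excluded pairs all have $p=n+1$. So Question \ref{main q} is answered completely in the range $p>n+1$, for which it was posed. The optimistic answer is true exactly when $n\in\{1,2,3,4,6\}$ (Corollary \ref{optimistic cor}). Where it fails, Theorem \ref{diff thm} gives an explicit class that is killed. In particular, Ravenel was right to suspect the pair $(9,11)$, although the first failure is at $(5,7)$. It follows that the conjecture of \cite{GGG} is false (Corollary \ref{saturable cor}).

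Two things are left undecided. We do not treat the three excluded pairs, although for the first two $H^*(S(n,p))$ is known explicitly. And for $2n-1\leq p\leq 3n-3$ we determine the ring $H^*(S(n,p))$ only up to multiplicative extensions.

The proof has these steps.
\begin{itemize}
\item Section \ref{review section} recalls a unipotent algebraic group $G$ with Lie algebra $L(n,n)$. Classes that lift to the cohomology of $G$ are permanent cycles. Both $G$ and this criterion are due to Salch.
\item The group $G$ is a semidirect product of the unitriangular group and a vector group of matrices. Triangular matrices act on that vector group by left and right multiplication separately, and not only by conjugation. In section \ref{lifting section} we use this extra symmetry to split its cochain complex equivariantly.
\item In section \ref{collapse section} we deduce that every class lifts to $G$ when $p\geq 2n-1$.
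\item In section \ref{noncollapse section} we construct relations in the cohomology of $G$ for smaller primes. They pass to $S(n,p)$ but fail on the $E_1$-page, so they force differentials.
\end{itemize}
The semidirect decomposition of the Lie algebra is also the starting point of \cite{DL}. Weight arguments like Lemma \ref{weight lemma} go back to Friedlander and Parshall \cite{FP}. The failure of equivariant splitting in degree $p$ is central to Petrov's work on the de Rham complex \cite{Pet}, which suggested where to look for a differential.

\subsection{Conventions.}
\begin{itemize}
\item Everything is over $\F_p$ unless stated otherwise. Coefficients in $\F_p$ are omitted from the notation.
\item We write $B_s$ and $U_s$ for the groups of invertible upper triangular and of upper unitriangular $s\times s$ matrices.
\item For an affine group scheme $H$ and an $H$-module $M$, we write $C^*(H,M)$ for the complex of normalized inhomogeneous cochains. Thus $C^*(H)$ is the cobar complex of the coordinate ring of $H$, and $df=1\otimes f-\Delta f+f\otimes 1$ for a $1$-cochain $f$.
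\item If $\mathfrak h$ is the Lie algebra of $H$, then
\[\pi\colon C^*(H,M)\to\Lambda^*\mathfrak h^*\otimes M\]
denotes the map to the Chevalley-Eilenberg complex which sends $f_1\otimes\dots\otimes f_s\otimes m$ to $\bar f_1\cdots\bar f_s\otimes m$. Here $\bar f\in\mathfrak h^*$ is the linear part of $f$ at the identity. This is a natural surjective chain map, and it preserves cup products. It induces restriction $H^*(H,M)\to H^*(\mathfrak h,M)$.
\item We put $\tau(f)=\sum_{i=1}^{p-1}\frac1p\binom pi f^i\otimes f^{p-i}$.
\end{itemize}

\section{Review of Ravenel's filtration and of Salch's Hopf algebra.}\label{review section}

\subsection{Ravenel's filtration.}
The facts in this subsection are in \cite{Rav77} and \cite[sections 4.3 and 6.3]{Rav86}. We have
\[S(n,p)=\F_p[t_1,t_2,\dots]/(t_i^{p^n}-t_i),\]
where $t_i$ has internal degree $2(p^i-1)$ modulo $2(p^n-1)$. With $t_0=1$, the coproduct satisfies
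\begin{align}
\label{coprod low}\Delta(t_i)&=\sum_{j=0}^i t_j\otimes t_{i-j}^{p^j}\qquad(i\leq n),\\
\label{coprod high}\Delta(t_{n+1})&=\sum_{j=0}^{n+1}t_j\otimes t_{n+1-j}^{p^j}-\tau(t_1^{p^{n-1}}).
\end{align}

Put $d_{n,i}=0$ for $i\leq0$, and $d_{n,i}=\max\{i,pd_{n,i-n}\}$ for $i>0$. Ravenel's filtration $F_*$ is the increasing multiplicative filtration in which each $t_i^{p^j}$ has degree $d_{n,i}$. Note that $d_{n,i}=i$ for $i\leq n$, and that $d_{n,n+1}=p$ if $p>n+1$. Filtering the cobar complex gives the RMSS, in which $d_r$ lowers the filtration by $r$. The associated graded algebra is
\[E_0S(n,p)=\F_p[t_{i,j}:i\geq1,\ j\in\Z/n]/(t_{i,j}^p),\]
where $t_{i,j}$ is represented by $t_i^{p^j}$.

The dual of $E_0S(n,p)$ is the restricted enveloping algebra of a restricted Lie algebra $\mathfrak g$, with basis $x_{i,j}$ dual to the $t_{i,j}$. The bracket is
\[[x_{i,j},x_{k,l}]=\delta_{i+j}^{l}x_{i+k,j}-\delta_{k+l}^{j}x_{i+k,l}\]
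if $i+k\leq pn/(p-1)$, and is zero otherwise. We need two facts about the restriction.
\begin{itemize}
\item If $p\leq n$, then $x_{1,j}^{[p]}=0$.
\item If $p>n+1$, then $x_{i,j}^{[p]}=\pm x_{i+n,j+1}$ for all $i,j$.
\end{itemize}
In the second case the $x_{i,j}$ with $i\leq n$ span a Lie subalgebra $L(n,n)$. By the Poincar\'e-Birkhoff-Witt theorem, its ordinary enveloping algebra is the whole dual of $E_0S(n,p)$. Thus $\pi$, followed by restriction to $L(n,n)$, gives the isomorphism $E_1\cong H^*(L(n,n))$.

\subsection{The group $G$.}
For integers $a<b\leq a+n$, take a polynomial generator $t_{[a,b]}$, with the identifications $t_{[a+n,b+n]}=t_{[a,b]}$. Put
\begin{equation}\label{coprod G}
\Delta(t_{[a,b]})=t_{[a,b]}\otimes1+1\otimes t_{[a,b]}+\sum_{a<c<b}t_{[a,c]}\otimes t_{[c,b]}.
\end{equation}
This is the reduction modulo $p$ of the Hopf algebra $\mathcal Z(n)$ of \cite{Salch}. Let $G$ be its spectrum and $L$ its Lie algebra. We grade the Hopf algebra by {\em length}, giving $t_{[a,b]}$ length $b-a$. The linear parts $h_{[a,b]}$ of the generators form a basis of $L^*$, and
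\[dh_{[a,b]}=-\sum_{a<c<b}h_{[a,c]}h_{[c,b]}.\]
For $p>n+1$ we have $L=L(n,n)$, and $h_{[a,b]}$ is $h_{b-a,a}$ in Ravenel's notation.

Let $I$ be a set of consecutive integers. If $|I|\leq n+1$, the functions $t_{[a,b]}$ with $a,b\in I$ define a homomorphism $G\to U_{|I|}$. If $|I|=n$, the elements $x_{b-a,a}$ with $a<b$ in $I$ span a Lie subalgebra $\mathfrak n_I$ of $L$. It is isomorphic to the Lie algebra of $U_n$, and at every prime it is also a subalgebra of $\mathfrak g$.

By \eqref{coprod low}, there is a Hopf algebra map $\phi$ to $S(n,p)$ with $\phi(t_{[a,b]})=t_{b-a}^{p^a}$, where the exponent $a$ is read modulo $n$. It carries elements of length $u$ into $F_u$. On associated graded algebras it sends $t_{[a,b]}$ to $t_{b-a,a}$. The following is then immediate.

\begin{observation}\label{obs}
Let $y\in C^*(G)$ be a cocycle of length $u$. The image of $\phi(y)$ in $F_u/F_{u-1}$ represents a permanent cycle $\{y\}\in E_1$.
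\begin{enumerate}
\item The restriction of $\{y\}$ to $\mathfrak n_I$ is represented by the restriction of $\pi(y)$. If $p>n+1$, then $\{y\}$ is the class of $\pi(y)$ in $H^*(L)$.
\item If $\{y\}\neq0$ and $\phi(y)$ is a coboundary, then the RMSS has a nonzero differential.
\end{enumerate}
\end{observation}

\section{Lifting Lie algebra cohomology classes to unipotent groups.}\label{lifting section}

Throughout this section $p$ is odd.

\begin{lemma}\label{weight lemma}
Let $H$ be an affine group scheme whose coordinate ring is $\F_p[y_1,\dots,y_d]$, with the $y_i$ vanishing at the identity. Suppose that this Hopf algebra is graded by a lattice, and that the $y_i$ are homogeneous, with weights lying in an open half-space. Let $M$ be a finite-dimensional graded $H$-module, and let $K$ be the kernel of $\pi\colon C^*(H,M)\to\Lambda^*\mathfrak h^*\otimes M$.

Then every weight of $H^*(K)$ has the form $\lambda+p\nu$, where $\lambda$ is a weight of $\Lambda^*\mathfrak h^*\otimes M$ and $\nu$ is a nonempty sum of weights of the $y_i$.
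\end{lemma}
\begin{proof}
Filter $C^*(H,M)$ by order of vanishing at the identity, and place $\Lambda^s\mathfrak h^*\otimes M$ in filtration $s$. Both complexes are finite-dimensional in each weight. The associated graded of $\pi$ is the surjection $C^*(\mathbb G_a^d)\otimes M\to\Lambda^*\mathfrak h^*\otimes M$. Here $M$ has trivial action and the target has zero differential.

By \cite[I.4.27]{Jan}, $H^*(\mathbb G_a^d)$ is the tensor product of an exterior algebra on the classes of the $y_i^{p^j}$ and a polynomial algebra on the classes of the $\tau(y_i^{p^j})$, for $j\geq0$. The map to $\Lambda^*\mathfrak h^*$ sends the class of $y_i$ to $\bar y_i$ and kills the other generators. Each of those other generators has weight $p^j$ times the weight of some $y_i$, with $j\geq1$. This proves the claim for the associated graded of $K$, and hence for $K$.
\end{proof}

We write $\epsilon_1,\dots,\epsilon_s$ for the standard characters of the diagonal torus of $B_s$. The $(a,b)$ coordinate on $U_s$ has weight $\epsilon_b-\epsilon_a$.

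Let $B_\ell\times B_s$ act on $\ell\times s$ matrices by $X\mapsto AXD^{-1}$. Let $W$ be the quotient of this module by a submodule spanned by matrix units, and regard $W$ as a vector group. The part $C^*(W)_q$ of $C^*(W)$ in polynomial degree $q$ is a bounded complex of finite-dimensional $B_\ell\times B_s$-modules.

\begin{lemma}\label{splitting lemma}
Suppose that at most $\kappa$ of the matrix units in each column are nonzero in $W$.
\begin{enumerate}
\item If $p\geq\kappa+s$, then $\pi\colon C^*(W)_q\to\Lambda^qW^*[-q]$ has a unique section $\sigma_q$ in the derived category of $B_\ell\times B_s$-modules.
\item If $p\geq2\kappa+s$, then these sections are multiplicative. That is, $\sigma_{q+q'}\circ\mu=\mu\circ(\sigma_q\otimes\sigma_{q'})$ in the derived category, where $\mu$ denotes the products.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $N=\Lambda^qW^*$ in case (1), and $N=\Lambda^qW^*\otimes\Lambda^{q'}W^*$ in case (2). Let $N'$ be a cohomology module of the kernel of $\pi\colon C^*(W)_{q''}\to\Lambda^{q''}W^*[-q'']$, for any $q''$. We claim that $\Ext^*_{B_\ell\times B_s}(N,N')=0$.

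By the Lyndon-Hochschild-Serre spectral sequence, it is enough to show that $\Ext^*_{B_s}(N,N')=0$. This group is the weight zero part of $H^*(U_s,N^*\otimes N')$. We use only the torus of $B_s$, for which a coordinate in column $b$ of $W$ has weight $\epsilon_b$.

Every weight $\lambda$ of $N$ has all coordinates at most $p-s$, by the hypothesis on $p$. By Lemma \ref{weight lemma} for $W$, every weight of $N'$ has the form $\lambda'+p\nu'$. Here $\lambda'$ has nonnegative coordinates, and $\nu'$ has positive coordinate sum. By Lemma \ref{weight lemma} for $U_s$, every weight of $H^*(U_s,N^*\otimes N')$ therefore has the form
\[-\lambda+\lambda'+\rho+p(\nu'+\nu),\]
where $\rho$ is a sum of distinct roots $\epsilon_b-\epsilon_a$ with $a<b$, and $\nu$ is a possibly empty sum of roots. The coordinates of $\rho$ are at least $-(s-1)$. The coordinate sum of $\nu'+\nu$ is positive, so one of its coordinates is at least $1$. In that coordinate the displayed weight is at least
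\[-(p-s)-(s-1)+p=1.\]
So the weight is not zero, and the claim follows.

Consequently, composition with $\pi$ gives a bijection between maps from a shift of $N$ to $C^*(W)_{q''}$ and maps from that shift to $\Lambda^{q''}W^*[-q'']$. This proves (1). In (2), both sides become $\mu$ after composition with $\pi$, so they are equal.
\end{proof}

The next lemma is standard, but we need to know how the isomorphism interacts with $\pi$.

\begin{lemma}\label{semidirect lemma}
Let $U$ be an affine algebraic group with Lie algebra $\mathfrak u$, and let $W$ and $M$ be finite-dimensional $U$-modules. Put $H=W\rtimes U$. Then $H^*(H,M)$ is naturally isomorphic to the hypercohomology $H^*(U,C^*(W)\otimes M)$, as a ring if $M=\F_p$. Under this isomorphism, $\pi$ for $H$ is the composite
\[H^*(U,C^*(W)\otimes M)\to H^*(U,\Lambda^*W^*\otimes M)\to H^*(\mathfrak u,\Lambda^*W^*\otimes M)=H^*(\mathfrak h,M)\]
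of the maps induced by $\pi$ for $W$ and $\pi$ for $U$. Here $\Lambda^qW^*$ is placed in degree $q$.
\end{lemma}
\begin{proof}
The nerve of $H$ is the diagonal of the bisimplicial scheme with terms $U^a\times W^q$. The Eilenberg-Zilber theorem gives the isomorphism and its compatibility with products. It is induced by the Alexander-Whitney map. Up to the usual sign convention, this map sends $f\in C^a(U,C^q(W)\otimes M)$ to the cochain
\[\big((w_1,u_1),\dots,(w_{a+q},u_{a+q})\big)\mapsto f(u_1,\dots,u_a)(w'_{a+1},\dots,w'_{a+q}),\]
where $w'_i=u_1\cdots u_{i-1}w_i$. Since $f$ is normalized in every variable, replacing $w_i'$ by $w_i$ does not change the multilinear term of this cochain at the identity. This gives the formula for $\pi$.
\end{proof}

\begin{prop}\label{block prop}
Suppose $\ell+s\leq p$. Write $U_{\ell+s}=W\rtimes(U_\ell\times U_s)$, where $W$ is the upper right $\ell\times s$ block. Let $M$ be a finite-dimensional $U_\ell\times U_s$-module, and let $\omega\in\Lambda^qW^*\otimes M$ be invariant under $U_\ell\times U_s$. Then there is a cocycle $Z\in C^q(U_{\ell+s},M)$ such that $\pi(Z)$ is cohomologous to $\omega$.
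\end{prop}
\begin{proof}
Lemma \ref{splitting lemma}(1) applies with $\kappa=\ell$. Applying $\sigma_q\otimes M$ to $\omega$ gives a class in $H^q(U_\ell\times U_s,C^*(W)\otimes M)$. Now use Lemma \ref{semidirect lemma}.
\end{proof}

\section{The Ravenel-May spectral sequence collapses if $p\geq2n-1$.}\label{collapse section}

\begin{prop}\label{surj prop}
Let $p$ be odd. If $p\geq2n-1$, then $\pi\colon H^*(G)\to H^*(L)$ is surjective. If $p\geq3n-2$, then it has a section which is a ring homomorphism and preserves length and internal degree.
\end{prop}
\begin{proof}
{\em Step 1: the structure of $G$.} Let $V$ be the space of $n\times n$ matrices modulo the strictly upper triangular ones. To a point $g$ of $G$ associate $u\in U_n$ and $v\in V$ by
\[u_{ab}=t_{[a,b]}(g)\quad(1\leq a<b\leq n),\qquad v_{ab}=t_{[a,b+n]}(g)\quad(1\leq b\leq a\leq n).\]
By \eqref{coprod G}, the group law is $(u,v)(u',v')=(uu',uv'+vu')$. So the map $(u,v)\mapsto(vu^{-1},u)$ identifies $G$ with $V\rtimes U_n$, where $U_n$ acts by conjugation.

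Let $W$ be the quotient of $V$ by the matrix unit $E_{11}$. The span of $E_{11}$ and the strictly upper triangular matrices is stable under left and right multiplication by $B_n$. So $W$ is a module of the kind considered in Lemma \ref{splitting lemma}, with $\ell=s=n$. Having removed $E_{11}$, we may take $\kappa=n-1$.

Put $G'=W\rtimes U_n$, and let $L'$ be its Lie algebra. The trace on $V$ is invariant under conjugation and takes the value $1$ on $E_{11}$. It therefore defines a homomorphism $\zeta\colon G\to\mathbb G_a$ and an isomorphism $G\cong G'\times\mathbb G_a$. Hence $H^*(L)=H^*(L')\otimes\Lambda(\bar\zeta)$. The class $\bar\zeta$ lifts to the class of $\zeta$ in $H^1(G)$, whose square is zero. It thus suffices to prove the proposition for $G'$ and $L'$.

{\em Step 2: the vector group.} If $p\geq2n-1$, Lemma \ref{splitting lemma}(1) provides the sections $\sigma_q$. Restrict them to the diagonal subgroup $B_n\subset B_n\times B_n$. By Lemma \ref{semidirect lemma}, they induce a map
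\[\sigma\colon H^*(U_n,\Lambda^*W^*)\to H^*(G')\]
such that $\pi\circ\sigma$ is the restriction map
\[\pi_U\colon H^*(U_n,\Lambda^*W^*)\to H^*(L').\]
If $p\geq3n-2$, then $\sigma$ is a ring homomorphism, by Lemma \ref{splitting lemma}(2).

{\em Step 3: the unitriangular group.} Now use the diagonal torus of $B_n$, acting by conjugation. The generator $h_{[a,b]}$ has weight $\epsilon_b-\epsilon_a$, with subscripts read modulo $n$. For each $c$, exactly $n-1$ generators of $L^*$ have $c$th coordinate $1$, and exactly $n-1$ have $c$th coordinate $-1$. So all weights of $\Lambda^*(L')^*$ lie in the box $\Xi=[-(n-1),n-1]^n$.

By Lemma \ref{weight lemma}, $\pi_U$ is bijective in every weight which is not of the form $\lambda+p\nu$ with $\lambda\in\Xi$ and $0\neq\nu\in\Z^n$. If $p\geq2n-1$, no weight in $\Xi$ has this form. Let $R$ be the sum of the weight spaces of $H^*(U_n,\Lambda^*W^*)$ with weights in $\Xi$. Then $\pi_U\colon R\to H^*(L')$ is bijective. With Step 2, this proves that $\pi$ is surjective.

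If $p\geq3n-2$, then $\pi_U$ is bijective in all weights in $\Xi+\Xi$. So the weight spaces for weights in $\Xi+\Xi$ but not in $\Xi$ vanish, and $R$ is a subring. Thus $\sigma\circ(\pi_U|_R)^{-1}$ is a multiplicative section of $\pi$. It preserves the weight $(\lambda_1,\dots,\lambda_n)$ and the polynomial degree $q$ in $W^*$. These determine the length $nq+\sum_c c\lambda_c$ and the internal degree $2\sum_c\lambda_cp^c$.
\end{proof}

\begin{theorem}\label{collapse thm}
If $p>n+1$ and $p\geq2n-1$, then the RMSS collapses at $E_1$.
\end{theorem}
\begin{proof}
By Proposition \ref{surj prop} and Observation \ref{obs}, the $E_1$-page is spanned by permanent cycles.
\end{proof}

\begin{theorem}\label{ring thm}
If $p>n+1$ and $p\geq 3n-2$, then $H^*(S(n,p))$ and $H^*(L(n,n))$ are isomorphic as rings, by an isomorphism preserving the cohomological and internal degrees.
\end{theorem}
\begin{proof}
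Compose the section of Proposition \ref{surj prop} with the map induced by $\phi$. The result is a ring homomorphism $H^*(L)\to H^*(S(n,p))$ preserving both degrees. It sends a class of length $u$ to a class of filtration $u$ which is detected by the original class. Since $E_1=E_\infty$, it is bijective.
\end{proof}

\begin{corollary}
Suppose that $n\geq2$, that $2p-2>n^2$, and that the Smith-Toda complex $V(n-1)$ exists at $p$. Then
\[\pi_*L_{K(n)}V(n-1)\cong H^*(L(n,n))\otimes\F_p[v_n^{\pm1}]\]
as graded abelian groups, where a class of cohomological degree $s$ and internal degree $t$ is placed in degree $t-s$.
\end{corollary}
\begin{proof}
We have $p>n^2/2+1\geq2n-1\geq n+1$, so Theorem \ref{collapse thm} applies. By the change-of-rings theorem \cite[sections 6.1 and 6.2]{Rav86}, the right-hand side is then the $E_2$-page of the $E(n)$-Adams spectral sequence of $V(n-1)$. This page vanishes unless $0\leq s\leq n^2$ and $2p-2$ divides $t$. There is no room for differentials or extensions.
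\end{proof}

For example, Angeltveit \cite{Ang} has shown that $V(4)$ exists for $p\geq11$, so the corollary applies at height $5$ for all $p\geq17$.

\section{The Ravenel-May spectral sequence does not collapse at smaller primes.}\label{noncollapse section}

\subsection{Two relations in the cohomology of $G$.}
In this subsection $p$ is odd, $r$ is $2$ or $3$, and $n\geq 2$. Let $E$ be the vector space with basis $e_0,\dots,e_{r-1}$, on which $G$ acts through $U_r$ by
\[ge_b=e_b+\sum_{a<b}t_{[a,b]}(g)e_a.\]
Let $f_0,\dots,f_{r-1}$ be the dual basis. The vector $f_{r-1}$ is invariant. We give $e_i$ length $i$ and $f_i$ length $-i$, so that the action is homogeneous. Define cocycles in $C^2(G)$ by
\[\xi_2=\tau(t_{[0,1]}),\qquad\xi_3=t_{[0,1]}\otimes t_{[1,2]}^p.\]

\begin{lemma}\label{eta lemma}
There is a homogeneous cochain $\eta\in C^1(G,\Sym^{p-1}E^*)$ with $d\eta=\xi_r\otimes f_{r-1}^{p-1}$. For $r=2$ we may take $\pi(\eta)=h_{[0,1]}\otimes f_0^{p-1}$.
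\end{lemma}
\begin{proof}
Set $f_{r-1}=1$. This identifies $\Sym^{p-1}E^*$ with the polynomials of degree at most $p-1$ in the other $f_i$. We compute in the full polynomial ring.

Let $r=2$, and write $t=t_{[0,1]}$. Then $gf_0=f_0-t(g)$. Working over $\Z$, put
\[\eta=\tfrac1p\big(f_0^p-(f_0-t)^p-t^p\big)=-\tfrac1p\big(d(f_0^p)+t^p\big).\]
This has integer coefficients and has degree $p-1$ in $f_0$. Its term linear in $t$ is $tf_0^{p-1}$. Finally, $d\eta=-\frac1pd(t^p)=\tau(t)$.

Let $r=3$. Then $gf_1=f_1-t_{[1,2]}(g)$, and $gf_0=f_0-t_{[0,1]}(g)f_1$ plus a constant. Put
\[\eta=d(f_0f_1^{p-1})+t_{[0,1]}\cup f_1^p.\]
The terms of degree $p$ in $f_0,f_1$ are $-t_{[0,1]}f_1^p$ in the first summand and $t_{[0,1]}f_1^p$ in the second. So $\eta$ has degree at most $p-1$. Finally, $d\eta=-t_{[0,1]}\cup d(f_1^p)=\xi_3$.
\end{proof}

For the rest of this subsection, assume that $n+1\leq p\leq2n-2r+1$. Put $m=p-n+2r-2$, so that $r<m\leq n-1$. Define monomials in $\Lambda^*L^*$ by
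\begin{align*}
\omega_r&=\prod_{a=r-1}^{n-1}\big(h_{[a,n]}\cdots h_{[a,n+r-2]}\big)\cdot\prod_{c=r+1}^{m}h_{[r-1,c]}h_{[r,c]},\\
\chi&=h_{[0,1]}\cdot\prod_{a=1}^{n-1}h_{[a,n+1]}\cdot\prod_{c=3}^{m}h_{[0,c]}h_{[2,c]}\qquad(\text{when }r=2).
\end{align*}

\begin{prop}\label{relation prop}
There are homogeneous cochains $z,v\in C^*(G)$ with
\[dz=0,\qquad dv=\xi_r\otimes z,\]
such that $\pi(z)$ is cohomologous to $\pm\omega_r$. If $r=2$, then $\pi(v)$ is a cocycle cohomologous to $\chi$.
\end{prop}
\begin{proof}
In $\Lambda^*L^*\otimes\Sym^*E$, put
\begin{align*}
X&=\prod_{a=r-1}^{n-1}\ \sum_{i=0}^{r-1}(-1)^ih_{[a,n]}\cdots\widehat{h_{[a,n+i]}}\cdots h_{[a,n+r-1]}\,e_i,\\
Y&=\prod_{c=r+1}^{m}\Big(\sum_{i=0}^{r-1}h_{[i,c]}\,e_i\Big)h_{[r,c]},
\end{align*}
where the hat marks an omitted factor. We lift both to $G$ using Proposition \ref{block prop}.

For $X$, use the homomorphism $G\to U_{n+1}$ given by the interval $\{r-1,\dots,n+r-1\}$. Take the block with rows $r-1,\dots,n-1$ and columns $n,\dots,n+r-1$. The group $U_r$ belonging to the columns acts on $E$, because $t_{[n+a,n+b]}=t_{[a,b]}$. The coordinates in one row of the block span a copy of $E$. Each factor of $X$ is the determinant element in $\Lambda^{r-1}E\otimes E$, so it is $U_r$-invariant.

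To see that $X$ is invariant under the group belonging to the rows, treat the $e_i$ as scalars. Every $(r-1)$-vector in an $r$-dimensional space is decomposable. So $X$ is a top-degree element in the exterior algebra of the tensor product of an $(r-1)$-dimensional space with the space indexed by the rows. A unipotent group fixes such an element.

For $Y$, use the homomorphism $G\to U_{m+1}$ given by the interval $\{0,\dots,m\}$. Take the block with rows $0,\dots,r$ and columns $r+1,\dots,m$. The group $U_{r+1}$ belonging to the rows has standard representation $E\oplus\F_pe_r$, with $E$ as a submodule. It fixes $\sum_{i=0}^rh_{[i,c]}e_i$ and $h_{[r,c]}$. The product of these two elements is the $c$th factor of $Y$, since $h_{[r,c]}^2=0$. Invariance under the group belonging to the columns follows as before, with a $2$-dimensional space in place of the $(r-1)$-dimensional one.

Since $m+1<n+1\leq p$, Proposition \ref{block prop} applies in both cases. The degrees of $X$ and $Y$ in the $e_i$ add up to $(n-r+1)+(m-r)=p-1$. Pulling the two lifts back to $G$ and multiplying, we get a cocycle
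\[Z\in C^*(G,\Sym^{p-1}E)\]
with $\pi(Z)$ cohomologous to $XY$. As $XY$ is homogeneous, we may take $Z$ homogeneous.

Because $(p-1)!$ is invertible, there is an invariant pairing of $\Sym^{p-1}E^*$ with $\Sym^{p-1}E$ under which $f_i^{p-1}$ extracts the coefficient of $e_i^{p-1}$. Use it to define
\[z=\langle f_{r-1}^{p-1},Z\rangle,\qquad v=\langle\eta\cup Z\rangle.\]
Then $dz=0$, and $dv=\xi_r\otimes z$ by Lemma \ref{eta lemma}. The coefficient of $e_{r-1}^{p-1}$ in $XY$ is $\pm\omega_r$, which identifies the class of $\pi(z)$.

If $r=2$, then $\pi(\eta)=h_{[0,1]}\otimes f_0^{p-1}$ is a cocycle, since $\pi(\xi_2)=0$. So $\pi(v)$ is a cocycle, cohomologous to $h_{[0,1]}$ times the coefficient of $e_0^{p-1}$ in $XY$. That product is $\chi$.
\end{proof}

\begin{lemma}\label{nonzero lemma}
For $r=2$, the monomial $h_{[1,2]}\omega_2$ is not a coboundary in $\Lambda^*\mathfrak n_I^*$, where $I=\{1,\dots,n\}$. For $r=3$, the monomial $h_{[n,n+1]}h_{[2,3]}\omega_3$ is not a coboundary in $\Lambda^*\mathfrak n_I^*$, where $I=\{2,\dots,n+1\}$.
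\end{lemma}
\begin{proof}
Every monomial occurring in a coboundary contains some product $h_{[a,c]}h_{[c,b]}$ but does not contain $h_{[a,b]}$. The two given monomials have distinct factors, because $m\leq n-1$. They are indexed by the following sets of pairs:
\begin{gather*}
\{[1,2]\}\cup\{[1,c],[2,c]:3\leq c\leq m\}\cup\{[a,n]:1\leq a<n\},\\
\{[2,3],[n,n+1]\}\cup\{[2,c],[3,c]:4\leq c\leq m\}\cup\{[a,n],[a,n+1]:2\leq a<n\}.
\end{gather*}
Each of these sets contains $[a,b]$ whenever it contains $[a,c]$ and $[c,b]$.
\end{proof}

\subsection{The primes $n+1<p\leq2n-3$.}
Put
\[\theta=\sum_{c=2}^{n+1}t_{[1,c]}\otimes t_{[c,n+2]}\in C^2(G),\qquad\bar\theta=\pi(\theta)=\sum_{c=2}^{n+1}h_{[1,c]}h_{[c,n+2]}.\]
By \eqref{coprod G}, $\theta$ is a cocycle. It has length $n+1$.

\begin{theorem}\label{diff thm}
Suppose $n+1<p\leq2n-3$. Then the class of $\bar\theta\omega_2$ in $E_1=H^*(L(n,n))$ is nonzero. The class of $\chi$ survives to $E_{p-n-1}$, and
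\[d_{p-n-1}(\chi)=\pm\bar\theta\omega_2.\]
Consequently the RMSS has a nonzero differential of length at most $p-n-1$, and
\[\dim H^s(S(n,p))<\dim H^s(L(n,n))\qquad\text{for }s=2p-n\text{ and }s=2p-n+1.\]
\end{theorem}
\begin{proof}
The element $x_{n,2}$, dual to $h_{[2,n+2]}$, is central in $L$. So contraction with it anticommutes with the differential. The generator $h_{[2,n+2]}$ does not occur in $\omega_2$, and it occurs in $\bar\theta$ only in the term $c=2$. The contraction therefore sends $\bar\theta\omega_2$ to $-h_{[1,2]}\omega_2$. By Lemma \ref{nonzero lemma}, this is not a coboundary, even after restriction to $\mathfrak n_I$. Hence $\bar\theta\omega_2$ is not a coboundary.

Raise \eqref{coprod high} to the $p$th power and use $t_1^{p^n}=t_1$. In the cobar complex of $S(n,p)$, this gives
\[d(t_{n+1}^p)=\phi(\xi_2)-\phi(\theta).\]
Take $v$ and $z$ from Proposition \ref{relation prop}, with $r=2$. If $v$ has length $u$, then $z$ has length $u-p$. Put
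\[w=\phi(v)-t_{n+1}^p\otimes\phi(z).\]
Since $d_{n,n+1}=p$, the cochain $w$ lies in $F_u$. Its coboundary is
\[dw=\phi(\xi_2\otimes z)-\big(\phi(\xi_2)-\phi(\theta)\big)\otimes\phi(z)=\phi(\theta\otimes z),\]
which lies in $F_{u-(p-n-1)}$.

The linear part of $t_{n+1,1}$ vanishes on $L(n,n)$. So $w$ represents the class of $\pi(v)$ in $E_1$, which is the class of $\chi$. By Observation \ref{obs}, $dw$ represents $\pm\bar\theta\omega_2$. This proves the formula for $d_{p-n-1}(\chi)$.

Thus the nonzero class $\bar\theta\omega_2$ is killed, either by this differential or by a shorter one. Its cohomological degree is $2+(n-1)+2(p-n)=2p-n+1$. The inequalities follow.
\end{proof}

\subsection{The primes $p\leq n+1$.}

\begin{prop}\label{small prop}
The RMSS has a nonzero differential if $p=n+1\geq7$, and also if $p\leq n$.
\end{prop}
\begin{proof}
Suppose $p=n+1\geq7$. Then $p\leq2n-5$, so Proposition \ref{relation prop} applies with $r=3$. Consider the cocycle $y=t_{[0,1]}\otimes t_{[2,3]}\otimes z$. Since $\phi(t_{[2,3]})=t_1^{p^2}=\phi(t_{[1,2]}^p)$, we have
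\[\phi(y)=\phi(\xi_3\otimes z)=d\phi(v).\]
On the other hand, $\pi(y)$ is cohomologous to $\pm h_{[n,n+1]}h_{[2,3]}\omega_3$. So $\{y\}\neq0$, by Lemma \ref{nonzero lemma} and Observation \ref{obs}(1). Observation \ref{obs}(2) now gives a nonzero differential.

Suppose $p\leq n$. Here familiar relations suffice. Write $h_j$ and $b_j$ for the classes of $t_1^{p^j}$ and $\tau(t_1^{p^j})$ in $H^*(S(n,p))$. Since $n\geq2$, formula \eqref{coprod low} gives $h_0h_1=0$. Apply the algebraic Steenrod operations of \cite[section A1.5]{Rav86}. For $p=2$, the operation $Sq^1$ gives $h_1^3=h_0^2h_2$. For odd $p$, the operation $\beta P^0$ gives $h_1b_1=b_0h_2$, and then $\beta P^1$ gives $b_1^{p+1}=b_0^pb_2$.

In each case the final relation says that $\phi(y)$ is a coboundary, for a homogeneous cocycle $y$ of length $3$ or $p(p+1)$ respectively. Since $x_{1,1}^{[p]}=0$, we may restrict $E_1$ to the cohomology of the Hopf subalgebra $\F_p[x_{1,1}]/(x_{1,1}^p)$ of the dual of $E_0S(n,p)$. There $h_0$ and $b_0$ restrict to zero, while $h_1$ (for $p=2$) or $b_1$ (for odd $p$) restricts to a polynomial generator. So $\{y\}\neq0$, and Observation \ref{obs}(2) applies again.
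\end{proof}

\subsection{The main theorem and its corollaries.}

\begin{theorem}\label{main thm}
Suppose that $(n,p)$ is not one of $(1,2)$, $(2,3)$, $(4,5)$. Then the RMSS collapses at $E_1$ if and only if $p\geq 2n-1$.
\end{theorem}
\begin{proof}
If $p>n+1$, then $p$ is odd, so either $p\geq2n-1$ or $p\leq2n-3$. These cases are Theorems \ref{collapse thm} and \ref{diff thm}. If $p\leq n+1$ and the pair is not excluded, then either $p\leq n$ or $p=n+1\geq7$. In both cases $p<2n-1$, and Proposition \ref{small prop} applies.
\end{proof}

\begin{corollary}\label{optimistic cor}
Let $N_n$ be the least integer $N\geq n+1$ such that the height $n$ RMSS collapses for all $p>N$. If $n\in\{1,2,3,4,6\}$, then $N_n=n+1$. For every other $n$, the integer $N_n$ is the largest prime not exceeding $2n-3$, and $N_n>n+1$.
\end{corollary}
\begin{proof}
By Theorem \ref{main thm}, we must decide when the interval $[n+2,2n-3]$ contains a prime. It contains none for $n\leq4$ or $n=6$. It contains $7$ for $n=5$, and $11$ for $n=7,8,9$. Ramanujan \cite{Ram} proved that $(x/2,x]$ contains at least three primes when $x\geq17$. For $n\geq10$, apply this with $x=2n-3$, and note that at most two of $n-1,n,n+1$ are prime.
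\end{proof}

\begin{corollary}\label{saturable cor}
For every prime $p\geq7$ there is a saturable pro-$p$ group $\Gamma$, with Lie lattice $\mathfrak m$, such that $\dim H^*(\Gamma,\F_p)<\dim H^*(\mathfrak m/p\mathfrak m,\F_p)$.
\end{corollary}
\begin{proof}
Take $n=p-2$, so that $n+1<p\leq2n-3$. Let $\mathfrak m=(\Pi)$ be the maximal ideal in the maximal order of the central division algebra over $\mathbb Q_p$ of invariant $1/n$. Put $\Gamma=1+\mathfrak m$. The valuation of $\Pi$ is $1/n>1/(p-1)$, so $\Gamma$ is saturable with Lie lattice $\mathfrak m$ \cite{Laz}.

Extend scalars to $\F_{p^n}$. Then $H^*(\Gamma,\F_p)$ becomes isomorphic to $H^*(S(n,p))$, by \cite[section 6.2]{Rav86}. The Lie algebra $\mathfrak m/p\mathfrak m=\bigoplus_{i=1}^n\F_{p^n}\Pi^i$ becomes isomorphic to $L(n,n)$, with the idempotents of $\F_{p^n}\otimes\F_{p^n}$ giving the basis $x_{i,j}$. Now apply Theorem \ref{diff thm}.
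\end{proof}

\section{Explicit example calculations.}

We translate Theorem \ref{diff thm} into Ravenel's notation in two cases. Both have $p=n+2$, so the differential is a nonzero $d_1$.

\subsection{Height $5$ at the prime $7$.}
Here
\begin{align*}
\chi&=h_{1,0}\cdot h_{5,1}h_{4,2}h_{3,3}h_{2,4}\cdot h_{3,0}h_{1,2}h_{4,0}h_{2,2},\\
\omega_2&=h_{4,1}h_{3,2}h_{2,3}h_{1,4}\cdot h_{2,1}h_{1,2}h_{3,1}h_{2,2}.
\end{align*}
Three of the five terms of $\bar\theta$ annihilate $\omega_2$, and we are left with
\[d_1(\chi)=\pm h_{1,1}(h_{5,2}-h_{5,1})\,\omega_2\neq0.\]
The source has cohomological degree $9$ and filtration $25$. The target has cohomological degree $10$ and filtration $24$. Both have internal degree $5244$ modulo $2(7^5-1)$. This degree is not zero, as the results of \cite{DL} require. By Theorem \ref{main thm}, the prime $7$ is the only prime $p>6$ at which the height $5$ RMSS has a nonzero differential.

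\subsection{Height $9$ at the prime $11$.}
This is the pair singled out by Ravenel. We have
\begin{align*}
\chi&=h_{1,0}\cdot h_{9,1}h_{8,2}\cdots h_{2,8}\cdot h_{3,0}h_{1,2}h_{4,0}h_{2,2},\\
\omega_2&=h_{8,1}h_{7,2}\cdots h_{1,8}\cdot h_{2,1}h_{1,2}h_{3,1}h_{2,2},
\end{align*}
and
\[d_1(\chi)=\pm\Big(\sum_{i=1}^{9}h_{i,1}h_{10-i,i+1}\Big)\omega_2\neq0.\]
This differential goes from cohomological degree $13$ to cohomological degree $14$. We make no claim about the particular differential proposed in \cite{Rav86}.

\end{document}
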